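\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Fi}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hv}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Ind}{\mathrm{Index}\,}

\begin{document}

\title{Partial Scalar Curvatures, Morse Numbers and a Differentiable Sphere Theorem for Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For compact $n$-dimensional submanifolds of a space form of curvature $c$, we study the $L^{n/2}$-norm of $c+H^2-\rho^\perp-\rho_k$, where $\rho_k$ is the $k$-th scalar curvature. If $c\geq0$ and $k\leq n-1$, we show that this norm bounds the Morse number, and that the submanifold is diffeomorphic to the standard sphere when the norm is small. The constants depend only on $n$. The same holds in hyperbolic space if the codimension is at most two or if $n=4$. This strengthens a theorem of Onti, Polymerakis and Vlachos. As part of the proof we establish the conjecture of Xu and Zhao that a compact submanifold whose traceless second fundamental form is small in $L^n$ is diffeomorphic to the standard sphere. For $k=n$ we prove that the norm bounds none of the intermediate Betti numbers, in any dimension $n\geq3$ and any codimension at least two.
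\end{abstract}

\section{Introduction}

A pointwise inequality between the intrinsic and extrinsic curvatures of a submanifold raises a global question: how much topology can a compact submanifold carry if it is close to equality on average? The model is Wintgen's inequality \cite{Wi} for surfaces, whose integral was related to the Euler characteristic by Guadalupe and Rodriguez \cite{GR}. For an isometric immersion $f\colon M^n\to\Q_c^{n+m}$ into the simply connected space form of curvature $c$, its counterpart is the DDVV inequality
$$
\rho\leq c+H^2-\rho^\perp,
$$
conjectured in \cite{DDVV} and proved in \cite{GT,Lu}. Here $\rho$ is the normalized scalar curvature, $H$ is the length of the mean curvature vector $\Hv$, and $\rho^\perp=|R^\perp|/n(n-1)$ is the normal scalar curvature. Submanifolds with equality everywhere are called Wintgen ideal.

Let $\rho_k$ be the mean of the $k$ smallest eigenvalues of $\mathrm{Ric}/(n-1)$, so that $\rho_1\leq\dots\leq\rho_n=\rho$. For compact $M^n$ put
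$$
\E_k(f)=\int_{M^n}(c+H^2-\rho^\perp-\rho_k)^{n/2}dM .
$$
The main theorem of Onti, Polymerakis and Vlachos \cite[Theorem 1]{OPV} states that, for $n\geq3$, $c\geq0$ and $k\leq n-1$, there is a constant $\varepsilon_k(n,m)>0$ with
\begin{equation}\label{opv}
\E_k(f)\geq\varepsilon_k(n,m)\sum_{i=1}^{n-1}b_i(M^n;\Fi)
\end{equation}
for every field $\Fi$. It also states that $M^n$ is homeomorphic to $\Sf^n$ if $\E_k(f)<\varepsilon_k(n,m)$, and is homeomorphic to $\Sf^n$ or is an Eells--Kuiper manifold if $\E_k(f)<2\varepsilon_k(n,m)$.

In this paper we remove the dependence on the codimension, replace homeomorphism by diffeomorphism, allow negative $c$, and settle the case $k=n$. All manifolds $M^n$ are connected, oriented and without boundary. The \emph{Morse number} $\gamma(M^n)$ is the least number of critical points of a Morse function on $M^n$. We set
$$
v(f)=1\;\text{ if }c\geq0,\qquad v(f)=1+|c|^{n/2}\Vol(M^n)\;\text{ if }c<0 .
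$$

\begin{theorem}\label{main}
For every $n\geq3$ there is a constant $\varepsilon(n)>0$ with the following property. Let $f\colon M^n\to\Q_c^{n+m}$ be an isometric immersion of a compact manifold and let $1\leq k\leq n-1$. Suppose that $c\geq0$, or $m\leq2$, or $n=4$. Then
$$
\E_k(f)\geq\varepsilon(n)\big(\gamma(M^n)-2\big)\geq\varepsilon(n)\sum_{i=1}^{n-1}b_i(M^n;\Fi)
$$
for every field $\Fi$. If $\E_k(f)<\varepsilon(n)$, then $M^n$ is diffeomorphic to the standard sphere $\Sf^n$. In the remaining cases both assertions hold with $\varepsilon(n)$ replaced by $\varepsilon(n)/v(f)$.
\end{theorem}

Taking $\varepsilon_k(n,m)=\varepsilon(n)/2$ gives every assertion of \cite[Theorem 1]{OPV}. We have not decided whether the factor $v(f)$ can be dropped when $c<0$, $m\geq3$ and $n\neq4$, and our constants are not explicit.

The proof of \eqref{opv} in \cite{OPV} integrates a pointwise inequality, Proposition 9(i) of that paper. Example \ref{ex1} below shows that this inequality is false for $m\geq3$, because of points where the mean curvature is very large. We control such points globally, through the Morse inequalities. The result is the following estimate for the traceless second fundamental form $\Phi$.

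\begin{theorem}\label{comp}
Let $f\colon M^n\to\Q_c^{n+m}$, $n\geq3$, be an isometric immersion of a compact manifold and let $1\leq k\leq n-1$. Then
$$
\int_{M^n}|\Phi|^ndM\leq C(n)\Big(\E_k(f)+\sqrt{v(f)\,\E_k(f)}\Big).
$$
\end{theorem}

Example \ref{ex2} shows that this fails in hyperbolic space if $v(f)$ is omitted.

Shiohama and Xu \cite{SX} bounded the Betti numbers by $\int|\Phi|^n$, and showed that $M^n$ is homeomorphic to a sphere when this integral is small. Xu and Zhao conjectured that, for $c\geq0$, it is then diffeomorphic to the standard sphere; see \cite[Conjecture 1.4]{LXZ}. Partial results were obtained by mean curvature flow in \cite{LXYZ,LXZ}, under hypotheses involving an $L^p$-norm with $p>n$. The conjecture follows from \cite{SX} when $n=2$, and we prove it in all other dimensions.

\begin{theorem}\label{sphere}
For every $n\geq3$ there is $\delta(n)>0$ such that, for all $c\in\R$ and $m\geq1$, a compact submanifold $f\colon M^n\to\Q_c^{n+m}$ with $\|\Phi\|_{L^n}<\delta(n)$ is diffeomorphic to the standard sphere $\Sf^n$.
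\end{theorem}

The analytic input is a theorem of E.~Chen \cite{Ch} on the Ricci flow of asymptotically flat manifolds. As a consequence we can also improve \cite[Theorem 4]{OPV} for $n\geq3$.

\begin{corollary}\label{cor}
The constant $\varepsilon(n)$ can be chosen so that every compact submanifold $f\colon M^n\to\Q_c^{n+m}$, $n\geq3$, satisfies
$$
\int_{M^n}(c+H^2-\lambda\rho^\perp-\rho)^{n/2}dM\geq(1-\lambda)^{n/2}\varepsilon(n)\big(\gamma(M^n)-2\big)
$$
for all $\lambda\in[0,1)$, and is diffeomorphic to $\Sf^n$ if the integral is less than $(1-\lambda)^{n/2}\varepsilon(n)$.
\end{corollary}

For $k=n=3$, inequality \eqref{opv} was disproved in \cite{OPV} by Wintgen ideal submanifolds of $\Sf^6$ and of other even-dimensional spheres. For $k=n>3$ the authors gave algebraic evidence that it should fail. We prove that it does.

\begin{theorem}\label{count}
Let $M^n$, $n\geq3$, be a branched covering of $\Sf^n$ along a compact smooth submanifold of codimension two, and let $c\in\R$. Assume that $m\geq n$, or that $m\geq2$ and the ramification locus has trivial normal bundle. Then the infimum of $\E_n(f)$ over all immersions $f\colon M^n\to\Q_c^{n+m}$, with their induced metrics, is zero. In particular, the infimum is zero:
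\begin{enumerate}
\item[(i)] for every compact oriented $3$-manifold, if $m\geq2$;
\item[(ii)] for every compact oriented $4$-manifold, if $m\geq4$;
\item[(iii)] given $n\geq3$, $m\geq2$ and $j\geq1$, for some $M^n$ with $b_i(M^n;\Fi)\geq j$ for all $1\leq i\leq n-1$ and all $\Fi$.
\end{enumerate}
\end{theorem}

Hypersurfaces have $\rho^\perp=0$. Hence, for $c\geq0$ and $n\geq3$, an inequality of the form \eqref{opv} holds if and only if $k\leq n-1$ or $m=1$.

Section 2 contains estimates for the total curvature, and Section 3 the algebraic inequalities. Theorems \ref{main}--\ref{sphere} and Corollary \ref{cor} are proved in Section 4, and Theorem \ref{count} in Section 5. In Sections 2--4 the letter $C$ denotes positive constants that depend only on $n$. We write $|\cdot|$ for pointwise norms, $\|\cdot\|_p$ for $L^p$-norms, and $\omega_n=\Vol(\Sf^n)$.

\section{An auxiliary proposition}

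Let $F\colon M^n\to\R^N$, $n\geq3$, be an isometric immersion of a compact manifold. The shape operator of a normal vector $\xi$ is $A_\xi=B_\xi+\langle\Hv,\xi\rangle I$, with $B_\xi$ traceless. For almost every $u\in\R^N$ the height function $h_u=\langle F,u\rangle$ is a Morse function. Let $\mu_i(u)$ be its number of critical points of index $i$. The Morse inequalities \cite{Mi} for $h_u$ and $-h_u$ give
\begin{equation}\label{morse}
\mu_0(u)\leq1+\mu_1(u),\qquad\mu_n(u)\leq1+\mu_{n-1}(u).
\end{equation}

Let $\tau_i$ be the mean of $\mu_i(u)$ for the standard Gaussian measure on $\R^N$. This is Kuiper's total curvature of index $i$ \cite{Ku}. A point $x$ is critical for $h_u$ exactly when $u$ is normal at $x$, and the Hessian is then $A_u$. The map $(x,\xi)\mapsto\xi$ from the normal bundle to $\R^N$ has Jacobian $|\det A_\xi|$, so the area formula gives
\begin{equation}\label{CL}
\tau_i=(2\pi)^{-n/2}\int_{M^n}\Ex\big[\,|\det A_\xi|\,\mathbf 1_{\{\Ind A_\xi=i\}}\big]\,dM .
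\end{equation}
Here $\Ex$ is the mean over a standard Gaussian vector $\xi$ of the normal space. This is the Gaussian (Kac--Rice) form of the Chern--Lashof formula \cite{CL}, and the codimension does not appear in it. Part (i) below is essentially the estimate of Shiohama and Xu \cite{SX}.

\begin{proposition}\label{aux}
The following inequalities hold:
\begin{enumerate}
\item[(i)] $\sum_{i=1}^{n-1}\tau_i\leq C\|\Phi\|_n^n$;
\item[(ii)] $\gamma(M^n)-2\leq C\|\Phi\|_n^n$;
\item[(iii)] $\|H\|_n\leq\omega_n^{1/n}+C\|\Phi\|_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $X=\langle\Hv,\xi\rangle$ and $Y=|B_\xi|$. Each of the $n^2$ entries of $B_\xi$ is a centered Gaussian variable of variance at most $|\Phi|^2$. Hence $\Ex[Y^n]\leq C|\Phi|^n$.

If $0<\Ind A_\xi<n$, then $|X|\leq Y$ and so $|\det A_\xi|\leq(2Y)^n$. Thus (i) follows from \eqref{CL}. By \eqref{morse} we have $\gamma(M^n)-2\leq2\sum_{i=1}^{n-1}\mu_i(u)$ for almost every $u$, and averaging gives (ii).

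If $X>Y$, then $A_\xi$ is positive definite and $\det A_\xi\geq(X-Y)^n$. Consider the $L^n$-norm on the normal bundle for the measure in \eqref{CL}, including the factor $(2\pi)^{-n/2}$. The norm of $(X-Y)_+$ is at most $\tau_0^{1/n}$, and that of $Y$ is at most $C\|\Phi\|_n$. The norm of $X_+$ is $\omega_n^{-1/n}\|H\|_n$, because
$$
(2\pi)^{-n/2}\,\Ex[X_+^n]=\frac{\Gamma(\frac{n+1}2)}{2\pi^{(n+1)/2}}\,H^n=\frac{H^n}{\omega_n}.
$$
Since $X_+\leq(X-Y)_++Y$, Minkowski's inequality and \eqref{morse} yield
$$
\omega_n^{-1/n}\|H\|_n\leq\tau_0^{1/n}+C\|\Phi\|_n\leq1+\tau_1^{1/n}+C\|\Phi\|_n .
$$
Now (iii) follows from (i).
\end{proof}

\section{Algebraic preliminaries}

Let $\beta\colon\R^n\times\R^n\to\R^m$, $n\geq3$, be a symmetric bilinear form. We regard it as a second fundamental form and use the notation $A_\xi,B_\xi,\Hv,H,\Phi$ accordingly. Let $B_1,\dots,B_m$ correspond to an orthonormal basis of $\R^m$, and put
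$$
S=|\Phi|^2=\sum_a|B_a|^2,\quad J=\sum_{a,b}|[B_a,B_b]|^2,\quad\Delta=S-\sqrt J,\quad Q=\sum_aB_a^2 .
$$
We write $\mathring Q$ for the traceless part of $Q$. These quantities do not change if $\R^m$ is enlarged, or replaced by a subspace containing the image of $\beta$. Any two forms take values in a common subspace of dimension at most $n(n+1)$. Therefore \emph{the constants obtained by compactness in this section depend only on $n$}.

The theorem of Ge--Tang \cite{GT} and Lu \cite{Lu} states that $\Delta\geq0$. Equality holds if and only if, in suitable orthonormal bases and for some $\mu\in\R$,
\begin{equation}\label{W}
B_1=\mu\begin{pmatrix}1&0\\0&-1\end{pmatrix}\oplus0,\quad
B_2=\mu\begin{pmatrix}0&1\\1&0\end{pmatrix}\oplus0,\quad B_a=0\;\text{ for }a\geq3 .
\end{equation}

The Gauss and Ricci equations give
$$
\mathrm{Ric}=(n-1)(c+H^2)I+(n-2)B_\Hv-Q,\qquad n(n-1)\rho^\perp=\sqrt J .
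$$
So the traceless Ricci tensor is
\begin{equation}\label{T}
T=(n-2)B_\Hv-\mathring Q .
\end{equation}
If $t_1\leq\dots\leq t_n$ are its eigenvalues, then
\begin{equation}\label{Dk}
D_k:=c+H^2-\rho^\perp-\rho_k=\frac{\Delta}{n(n-1)}-\frac{t_1+\dots+t_k}{k(n-1)} .
\end{equation}
Thus $D_k$ depends only on $\beta$ and is homogeneous of degree two. For $k\leq n-1$ we have $-(t_1+\dots+t_k)/k\geq t_n/(n-1)$, and $|t_i|\leq(n-1)t_n$ for all $i$. Hence
\begin{equation}\label{DT}
\Delta+|T|\leq CD_k\qquad(1\leq k\leq n-1).
\end{equation}

We shall use the quartic polynomial $G=S^2-J$ in $(B_1,\dots,B_m)$. It satisfies $0\leq S\Delta\leq G\leq2S\Delta$.

\begin{lemma}\label{quad}
If $\Delta(\beta_0)=0$, then $\Delta(\beta)\leq C|\beta-\beta_0|^2$ for every $\beta$.
\end{lemma}

\begin{proof}
Let $\Phi,\Phi_0$ be the traceless parts. If $|\Phi_0|\geq2|\Phi|$, then $\Delta(\beta)\leq|\Phi|^2\leq|\Phi-\Phi_0|^2$. Otherwise, note that $G$ and its gradient vanish at the minimum point $\Phi_0$. Taylor's formula then gives $|\Phi|^2\Delta(\beta)\leq G(\Phi)\leq C|\Phi|^2|\Phi-\Phi_0|^2$.
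\end{proof}

\begin{proposition}\label{alg}
For $1\leq k\leq n-1$ we have
$$
S\leq C\big(D_k+H\sqrt{D_k}\big).
$$
If $m\leq2$, then $S\leq CD_k$.
\end{proposition}

\begin{proof}
By homogeneity we may assume that $S=1$. For a symmetric matrix $Z$ put $\Lc Z=\sum_b[B_b,[B_b,Z]]$. The operator $\Lc$ has norm at most $4$, and the gradient of $G$ with respect to $B_a$ is $4(I-\Lc)B_a$.

Choose $K=K(n)$ bounding the first and second derivatives of $G$ on the ball of radius two. Then $0\leq G(\Phi-\nabla G/K)\leq G(\Phi)-|\nabla G|^2/2K$, so $|\nabla G|^2\leq4K\Delta$. Consequently
\begin{equation}\label{eig}
|(I-\Lc)B_\Hv|\leq CH\sqrt\Delta .
\end{equation}

If $\Delta=0$, then by \eqref{W} the matrix $Q$ is half the orthogonal projection onto a plane, and it commutes with every $B_a$. So $(I-\Lc)\mathring Q=\mathring Q$, which is nonzero because $n\geq3$. The set of traceless forms with $S=1$ is compact. Hence there is $\eta=\eta(n)>0$ such that $\Delta\leq\eta$ implies $|(I-\Lc)\mathring Q|\geq\eta$. In that case \eqref{T} and \eqref{eig} give
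$$
\eta\leq\big|(I-\Lc)\big((n-2)B_\Hv-T\big)\big|\leq C\big(H\sqrt\Delta+|T|\big),
$$
and the first assertion follows from \eqref{DT}. If $\Delta>\eta$, it follows from \eqref{DT} alone.

For the second assertion we may take $m=2$. If $\Delta=0$, then $|B_\xi|^2=|\xi|^2/2$ for all $\xi\in\R^2$. After decreasing $\eta$, we therefore have $|B_\Hv|\geq H/2$ whenever $\Delta\leq\eta$. Suppose that $D_k$ is so small that \eqref{DT} gives $\Delta\leq\eta$ and $|T|\leq1$. Then \eqref{T} and $|\mathring Q|\leq1$ imply $H\leq4$, so $1\leq C(D_k+4\sqrt{D_k})$. In every case, then, $D_k$ is bounded below by a positive constant.
\end{proof}

The Weyl part $W$ of the curvature tensor given by the Gauss equation depends only on $\Phi$. The next lemma is needed only for hyperbolic space.

\begin{lemma}\label{four}
Let $n=4$. Then $S^2\leq C(|W|^2+\Delta^2)$. Moreover, for every $\eta>0$ there is $C_\eta$, depending only on $\eta$, such that
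$$
\Ex\big[\,|\det A_\xi|\,\mathbf 1_{\{\Ind A_\xi=2\}}\big]\leq\eta S^2+C_\eta\Delta^2 .
$$
\end{lemma}

\begin{proof}
Take \eqref{W} with $\mu\neq0$, $\Hv=0$ and $c=0$. The sectional curvatures satisfy $K_{12}+K_{34}=-2\mu^2\neq0=K_{13}+K_{24}$, so $W\neq0$. The first inequality follows by compactness and homogeneity.

Let $\sigma_1\leq\dots\leq\sigma_4$ be the eigenvalues of $B_\xi$. If $A_\xi$ has index two, then $|\det A_\xi|\leq(\sigma_4-\sigma_1)^2(\sigma_3-\sigma_2)^2$. The mean of the right hand side is a continuous function of $\Phi$, homogeneous of degree four. It vanishes when $\Delta=0$, since then $\sigma_2=\sigma_3=0$. Compactness gives the second inequality.
\end{proof}

The following example shows that the term $H\sqrt{D_k}$ in Proposition \ref{alg} is needed when $m\geq3$.

\begin{example}\label{ex1}
Let $m=3$, let $\Pi=\mathrm{diag}(1,1,0,\dots,0)$, and let $\mathring\Pi$ be its traceless part. Take $B_1,B_2$ as in \eqref{W} with $\mu=1$, and for small $s>0$ put
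$$
B_3=s\mathring\Pi,\qquad\Hv=(0,0,h),\qquad h=\frac{2+s^2(1-4/n)}{(n-2)s}.
$$
Then $\mathring Q=(2+s^2(1-4/n))\mathring\Pi$, so $T=0$. Also $J=16$ and $\Delta=s^2|\mathring\Pi|^2$. Thus $D_k$ is of order $s^2$ for every $k$, whereas $S\geq4$.

The unit vectors $u\in\R^3$ with $1/4\leq hu_3\leq1/2$ form a band whose area is of order $s$. On this band the eigenvalues of $A_u$ are $hu_3\pm1$ and $hu_3$, up to $o(1)$. So $A_u$ has index one and $|\det A_u|$ is bounded away from zero. Therefore the integral $\psi_0(\beta)$ of $|\det A_u|$ over the unit vectors with $0<\Ind A_u<n$ is at least a constant times $s$.

It follows that the inequality $D_k\geq\delta\,\psi_0^{2/n}$ of \cite[Proposition 9(i)]{OPV} fails for every $\delta>0$. Adding zero components gives the same conclusion for $m>3$. The gap lies in the proof of \cite[Sublemma 6]{OPV}, where the Gram--Schmidt coefficients need not stay bounded.
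\end{example}

\section{Proofs of the results}

Under a conformal change of the ambient metric, each $B_a$ is multiplied by the inverse of the length scale factor. So the measures $|\Phi|^ndM$ and $\Delta^{n/2}dM$ are conformally invariant. A compact submanifold of $\Q_c^{n+m}$ lies in a domain that is conformal to a domain of $\R^{n+m}$. Hence Proposition \ref{aux}(ii) holds in every space form.

\begin{proof}[Proof of Theorem \ref{comp}]
We claim that
\begin{equation}\label{Hb}
\|H\|_n\leq C\big(v(f)^{1/n}+\|\Phi\|_n\big).
\end{equation}
For $c=0$ this follows from Proposition \ref{aux}(iii). For $c>0$, compose $f$ with the umbilical inclusion into $\R^{n+m+1}$. This preserves $|\Phi|$ and replaces $H^2$ by $H^2+c$.

For $c<0$, use the half-space model with metric $e^{2\phi}|dx|^2$, where $e^{-\phi}=\sqrt{|c|}\,x_{n+m}$. Let $F$ be the same map viewed in Euclidean space. The formula $\Hv_f=e^{-2\phi}(\Hv_F-(\mathrm{grad}\,\phi)^\perp)$ gives $H_f\leq e^{-\phi}H_F+\sqrt{|c|}$. Hence
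$$
\|H_f\|_n\leq\|H_F\|_n+\sqrt{|c|}\,\Vol(M^n)^{1/n},
$$
where $\|H_F\|_n$ refers to the metric induced by $F$. Proposition \ref{aux}(iii) for $F$ now gives \eqref{Hb}.

Put $x=\|\Phi\|_n$ and $y=\E_k(f)^{1/n}$. Proposition \ref{alg}, H\"older's inequality and \eqref{Hb} yield
$$
x^2\leq C\big(y^2+\|H\|_n\,y\big)\leq C\big(y^2+v(f)^{1/n}y+xy\big).
$$
Absorb the last term into the left hand side and raise to the power $n/2$.
\end{proof}

A Riemannian manifold is \emph{asymptotically flat of order} $\tau>0$ if the complement of a compact set has a chart onto the exterior of a ball in $\R^n$ in which $\partial^\alpha(g_{ij}-\delta_{ij})=O(|x|^{-\tau-|\alpha|})$ for all multi-indices $\alpha$. Its Sobolev constant $C_g$ is the least constant with $\|w\|^2_{2n/(n-2)}\leq C_g\|\nabla w\|_2^2$ for all $w$ of compact support. We use the following result.

\begin{theorem}[E.~Chen {\cite[main theorem]{Ch}}]\label{chen}
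For $n\geq3$ there is $\delta_0(n)>0$ with the following property. If $(N^n,g)$ is asymptotically flat of order $\tau$ and $C_g\|\mathrm{Rm}\|_{n/2}<\delta_0(n)$, then the Ricci flow starting at $g$ exists for all time. It converges in the weighted space $C^\infty_{-\tau'}$, for every $0<\tau'<\min(\tau,n-2)$, to a metric $g_\infty$ isometric to flat $\R^n$.
\end{theorem}

The flow remains asymptotically flat in the original chart, and the weighted norms are $\sum_{i\leq l}\sup|x|^{\tau'+i}|\nabla^i\cdot|$ on the end. So $g_\infty$ is asymptotically flat of order $\tau'$ in that same chart. This is essential for us, since an exotic sphere minus a point can be diffeomorphic to $\R^n$. Passing from a compact manifold to an asymptotically flat one by stereographic projection also appears, as motivation, in the introduction of \cite{Ch}.

\begin{proof}[Proof of Theorem \ref{sphere}]
By conformal invariance, consider $F\colon M^n\to\R^N$ with $\|\Phi\|_n<\delta\leq1$, where $\delta$ will be chosen small in terms of $n$. Fix a smooth function $\kappa\colon[0,\infty)\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$.

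\emph{Step 1: flattening near a point.} By \eqref{morse} and Proposition \ref{aux}(i) we have $\tau_0<2$ for small $\delta$. Hence some Morse height function has only one local minimum $p$, and then $F^{-1}(F(p))=\{p\}$.

After a rigid motion, $F$ is given near $p$ by $x\mapsto(x,\varphi(x))$, where $x\in\R^n$, $\varphi(0)=0$ and $d\varphi(0)=0$. Replace $\varphi$ by $\kappa(|x|/r)\varphi$. The second derivatives stay bounded as $r\to0$, so for small $r$ we still have $\|\Phi\|_n<\delta$ and $F^{-1}(0)=\{p\}$. We may thus assume that $F$ maps a neighborhood $U$ of $p$ diffeomorphically onto the flat disc $\{x\in\R^n:|x|<r\}$.

\emph{Step 2: inversion.} Let $\mathcal I(x)=x/|x|^2$, and give $\hat M=M^n\smallsetminus\{p\}$ the metric $g$ induced by $\hat F=\mathcal I\circ F$. The map $\hat F$ sends $U\smallsetminus\{p\}$ onto $\{x\in\R^n:|x|>1/r\}$. So $(\hat M,g)$ is asymptotically flat, and exactly Euclidean in this chart. Also $\|\hat\Phi\|_n=\|\Phi\|_n<\delta$. We claim that
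\begin{equation}\label{hatH}
\|\hat H\|_n^n\leq C\delta .
\end{equation}

For a small vector $b\neq0$ orthogonal to $\R^n$, the map $F+b$ avoids the origin. So $F_b=\mathcal I\circ(F+b)$ is an immersion of the compact manifold $M^n$, with the same value of $\|\Phi\|_n$. Proposition \ref{aux}(iii) gives
$$
\int_{M^n}H_b^n\,dM_b\leq\big(\omega_n^{1/n}+C\delta\big)^n\leq\omega_n+C\delta .
$$
The set $F_b(U)$ is a round sphere of radius $1/(2|b|)$ with a cap removed, and this cap lies in the ball of radius $1/r$. Hence the integral over $U$ tends to $\omega_n$ as $b\to0$. On $M^n\smallsetminus U$ the maps $F_b$ converge smoothly to $\hat F$. Since $\hat H=0$ on $U\smallsetminus\{p\}$, this proves \eqref{hatH}.

\emph{Step 3: the flat metric.} The inequality of Michael and Simon \cite{MS} states that
$$
\|w\|_{n/(n-1)}\leq C\int_{\hat M}\big(|\nabla w|+\hat H|w|\big)
$$
for $w$ of compact support, with $C$ depending only on $n$. For small $\delta$, the last term can be absorbed using H\"older's inequality and \eqref{hatH}. Applying the result to $|w|^{2(n-1)/(n-2)}$ gives $C_g\leq C$. The Gauss equation gives
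$$
\|\mathrm{Rm}\|_{n/2}\leq C\big(\|\hat\Phi\|_n^2+\|\hat H\|_n^2\big)\leq C\delta^{2/n}.
$$
So Theorem \ref{chen} applies for small $\delta$, and there is an isometry $\Psi\colon(\hat M,g_\infty)\to\R^n$.

\emph{Step 4: adding the point $p$.} In the chart $x=\hat F$ of the end, $d\Psi$ is bounded, and the Christoffel symbols of $g_\infty$ give
$$
\partial_i\partial_j\Psi=\Gamma_{ij}^l\partial_l\Psi=O(|x|^{-1-\tau'}).
$$
Integrating along rays and along large spheres shows that $d\Psi$ has a limit as $|x|\to\infty$. The limit is an orthogonal matrix, which we may take to be $I$. Then $d\Psi=I+o(1)$ and $\Psi(x)=x+o(|x|)$.

For large $R$, define $\Psi_R=\Psi+\kappa(|x|/R)(x-\Psi)$ on the end and $\Psi_R=\Psi$ elsewhere. Its differential is close to $I$ for $|x|\geq R$, and $\Psi_R(x)=x$ for $|x|\geq2R$. So $\Psi_R\colon\hat M\to\R^n$ is a proper local diffeomorphism. It is therefore a covering map, and hence a diffeomorphism. Near $p$ we have $\mathcal I\circ\Psi_R=F$, which is a chart of $M^n$ at $p$. Thus $\Psi_R$ extends to a diffeomorphism from $M^n$ onto $\R^n\cup\{\infty\}=\Sf^n$.
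\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inequality $\gamma(M^n)-2\geq\sum_{i=1}^{n-1}b_i(M^n;\Fi)$ follows from the weak Morse inequalities. Put $E=\E_k(f)$ if $m\leq2$ or $n=4$, and $E=v(f)\E_k(f)$ otherwise. It suffices to prove:
\begin{enumerate}
\item[(a)] $\gamma(M^n)-2\leq C(1+E)$;
\item[(b)] there is $\varepsilon_0(n)>0$ such that $M^n$ is diffeomorphic to $\Sf^n$ if $E<\varepsilon_0(n)$.
\end{enumerate}
Indeed, then either $\gamma(M^n)=2$, or $E\geq\varepsilon_0(n)$ and $\gamma(M^n)-2\leq C(1+1/\varepsilon_0(n))E$.

Suppose that $n\neq4$. Then $\|\Phi\|_n^n\leq C(E+\sqrt E)$, by Proposition \ref{alg} if $m\leq2$ and by Theorem \ref{comp} otherwise. So (a) and (b) follow from Proposition \ref{aux}(ii) and Theorem \ref{sphere}.

Now let $n=4$, with $c$ and $m$ arbitrary, and put $P=\|\Phi\|_4^4$. The Chern--Gauss--Bonnet formula reads
$$
32\pi^2\chi(M^4)=\int_{M^4}\Big(|W|^2-2|T|^2+\tfrac16\mathrm{scal}^2\Big)dM .
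$$
Together with Lemma \ref{four} and \eqref{DT}, it gives a universal constant $C_0>0$ such that
\begin{equation}\label{P}
P\leq C_0\chi(M^4)+CE .
\end{equation}
View $f$ conformally as an immersion into Euclidean space. Since $\chi(M^4)=\sum(-1)^i\mu_i(u)$, we get $\chi(M^4)\leq2+\tau_2$ from \eqref{morse}. By \eqref{CL}, Lemma \ref{four} and conformal invariance,
$$
\tau_2\leq\frac{P}{8C_0}+CE .
$$
Inserting these two inequalities into \eqref{P} yields $P\leq\frac{16}7C_0+CE$, and hence $\tau_2\leq\frac27+CE$. The bound on $P$ and Proposition \ref{aux}(ii) prove (a).

If $E$ is small, then $\tau_2<1$, so some Morse function has no critical point of index two. Hence $M^4$ is obtained by gluing two oriented $1$-handlebodies along their boundaries. Every diffeomorphism of the boundary of such a handlebody extends over it, by Laudenbach and Po\'enaru \cite{LP} and, for the ball, by Cerf \cite{Ce}. Therefore $M^4$ is diffeomorphic either to $\Sf^4$ or to a connected sum of $j\geq1$ copies of $\Sf^1\times\Sf^3$. In the second case $\chi(M^4)\leq0$, so $P\leq CE$ by \eqref{P}. For small $E$ this contradicts Theorem \ref{sphere}, which proves (b).
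\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have
$$
n(n-1)(c+H^2-\lambda\rho^\perp-\rho)=S-\lambda\sqrt J\geq(1-\lambda)|\Phi|^2 .
$$
Now apply Proposition \ref{aux}(ii) and Theorem \ref{sphere}.
\end{proof}

\begin{example}\label{ex2}
We construct immersions $\Sf^3\to\Q^7_{-1}$ for which $\E_k$ is bounded and $\|\Phi\|_3$ is unbounded. Let $V\colon\Sf^2\to\Sf^4$ be the Veronese immersion. It is minimal, its curvature ellipses are circles, and it induces three times the round metric. The cone
$$
F(x)=|x|^{\sqrt3}\,V(x/|x|),\qquad x\in\R^3\smallsetminus\{0\},
$$
is Wintgen ideal and has no umbilical points (cf.\ \cite{LMW}). It induces the metric $u^2|dx|^2$, where $u=\sqrt3\,|x|^{\sqrt3-1}$.

Extend $F$ and $u$ from a neighborhood of $\{|x|=1\}$ to an immersion $F_1\colon\Sf^3=\R^3\cup\{\infty\}\to\R^6$ and a smooth positive function $u_1$. This is possible by Whitney's immersion theorem. For $L>1$ define
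$$
(F_L,u_L)=\begin{cases}(F_1,u_1)&\text{if }|x|\leq1,\\ (F,u)&\text{if }1\leq|x|\leq L,\\ \big(L^{\sqrt3}F_1(x/L),\,L^{\sqrt3-1}u_1(x/L)\big)&\text{if }|x|\geq L.\end{cases}
$$
Let $g_L$ be $u_L^{-2}$ times the metric induced by $F_L$. On the middle annulus, $g_L$ is flat and $F_L$ is Wintgen ideal. On each of the two caps, $F_L$ and $g_L$ are independent of $L$ up to homotheties.

For $t>0$ consider $f_{L,t}=(F_L,tu_L)$ in the half-space model of $\Q^7_{-1}$. As $t\to0$, this map tends smoothly to $(F_L,0)$ in $\R^7$, and $t^2$ times its induced metric tends smoothly to $g_L$. In \eqref{Dk}, the first term is conformally covariant, and the second equals $\rho-\rho_k$ and is intrinsic. So $\lim_{t\to0}\E_k(f_{L,t})$ receives no contribution from the annulus and does not depend on $L$. On the other hand, by dilation invariance, the annulus contributes a positive multiple of $\log L$ to $\lim_{t\to0}\|\Phi\|_3^3$.
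\end{example}

\section{Counterexamples for $k=n$}

\subsection{Branched coverings of spheres}

Let $B\subset\R^n\subset\Sf^n$ be a compact smooth submanifold of codimension two, possibly disconnected or nonorientable. A finite connected covering of $\Sf^n\smallsetminus B$ extends to a branched covering $\pi\colon M^n\to\Sf^n$. Near a point of $\pi^{-1}(B)$ it has the form
\begin{equation}\label{pi}
\pi(y,z)=\sigma(y)+E(y)z^d,\qquad y\in\R^{n-2},\;z\in\C .
\end{equation}
Here $\sigma$ parametrizes $B$, $E(y)$ is a real linear isometry from $\C$ onto the normal plane of $B$ at $\sigma(y)$, and $d\geq1$ is an integer. The smooth structure of $M^n$ is the one for which the $(y,z)$ are charts.

The \emph{ramification locus} $R$ is the union of the components of $\pi^{-1}(B)$ with $d\geq2$. Outside $R$ the map $\pi$ is a local diffeomorphism. Changes of chart act on $z$ by elements of $O(2)$ that depend on $y$. They therefore identify a neighborhood of $R$ with a disc bundle in a Euclidean plane bundle $\nu$, the normal bundle of $R$.

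Every compact oriented $3$-manifold is such a covering, branched over a knot, by Hilden \cite{H1} and Montesinos \cite{Mo}. In that case $\nu$ is trivial. Every compact oriented PL $4$-manifold is a branched covering of $\Sf^4$ over a locally flat PL surface, by Iori and Piergallini \cite{IP}. Such a surface can be smoothed, and in dimensions three and four the PL structure determines the smooth one.

\begin{lemma}\label{betti}
For all $n\geq3$ and $j\geq1$ there is a double branched covering $M^n$ of $\Sf^n$, with $\nu$ trivial, such that $b_i(M^n;\Fi)\geq j$ for all $1\leq i\leq n-1$ and all $\Fi$.
\end{lemma}

\begin{proof}
In the equator $\Sf^{n-1}$ take $j$ round spheres of each dimension $0,\dots,n-2$, all disjoint. Let $V$ be the union of disjoint closed tubular neighborhoods of these spheres. Let $V'$ be the closure of $\Sf^{n-1}\smallsetminus V$, and let $B=\partial V$.

Take two copies $D^1_\pm$, $D^2_\pm$ of the closed hemispheres. Glue $D^1_+$ to $D^1_-$ and $D^2_+$ to $D^2_-$ along $V'$. Glue $D^1_+$ to $D^2_-$ and $D^2_+$ to $D^1_-$ along $V$. The result $M^n$ is a double covering branched along $B$. The bundle $\nu$ is oriented, and it has a nowhere vanishing section pointing into $V\subset D^1_+$. So it is trivial.

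The equatorial reflections $D^1_-\to D^1_+$ and $D^2_+\to D^2_-$ define a retraction of $M^n$ onto $X=D^1_+\cup_VD^2_-$. The Mayer--Vietoris sequence gives $H_i(X;\Fi)\cong\tilde H_{i-1}(V;\Fi)$, and this has dimension at least $j$ for $1\leq i\leq n-1$.
\end{proof}

\subsection{A class of almost Wintgen ideal submanifolds}

We lift $\pi$ to an immersion by adding a small normal component. Lifts of branched coverings have long been used in topology; see \cite{H2}. The point here is that, transversally to $R$, the lift is modelled on a complex curve, and cylinders over complex curves are Wintgen ideal.

\begin{proof}[Proof of Theorem \ref{count}]
Assertions (i)--(iii) follow from the first assertion and the previous subsection.

There is a fiberwise isometric linear map $\iota\colon\nu\to\R^m$. This is clear if $\nu$ is trivial and $m\geq2$. If $m\geq n$, it holds because $\dim R=n-2$ and the Stiefel manifold $V_2(\R^m)$ is $(m-3)$-connected. Choose a smooth map $w\colon M^n\to\R^m$ that equals $\iota(y)z$ near $R$ and vanishes near $\pi^{-1}(\infty)$. For $0<t\leq1$ put
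$$
F_t=(\pi,tw)\colon M^n\smallsetminus\pi^{-1}(\infty)\to\R^n\times\R^m .
$$
This is an immersion. It extends to an immersion of $M^n$ into $\Sf^{n+m}=\R^{n+m}\cup\{\infty\}$, and hence gives, conformally, an immersion into $\Q_c^{n+m}$. By \eqref{Dk} and conformal invariance, we have to show that $\int\Delta^{n/2}dM\to0$ for $F_t$ as $t\to0$.

Off the support of $w$ the integrand vanishes. On compact subsets of the support that miss $R$, the maps $F_t$ converge smoothly to the totally geodesic immersion $(\pi,0)$. In finitely many charts \eqref{pi} covering $R$, the volume element of $F_t$ is uniformly bounded. By dominated convergence, it thus suffices to prove that $\Delta$ is bounded on $\{0<|z|\leq r_0\}$, uniformly in $t$, for some $r_0>0$. In what follows, all $O$-terms are uniform in $y$, $z$ and $t$.

Near $R$ we have
$$
F_t(y,z)=\sigma(y)+E(y)z^d+t\,\iota(y)z .
$$
Fix a point $(y_0,z)$ with $z\neq0$. After a uniformly bounded linear change of $y$, we may assume that $d\sigma(y_0)$ is isometric. We compare $F_t$ with
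$$
\bar F(y,z')=\sigma(y_0)+d\sigma(y_0)(y-y_0)+E(y_0)z'^{\,d}+t\,\iota(y_0)z' .
$$
The images of $d\sigma(y_0)$, $E(y_0)$ and $\iota(y_0)$ are mutually orthogonal. So $\bar F$ is the product of $\R^{n-2}$ with the complex curve $z'\mapsto(z'^{\,d},tz')$ in $\C^2$. Its second fundamental form has the shape \eqref{W}, and hence has $\Delta=0$.

Put $\Lambda=(d^2|z|^{2d-2}+t^2)^{1/2}$ and write $z=z_1+iz_2$. Let $X_1,\dots,X_n$ be the constant vector fields $\partial_{y_1},\dots,\partial_{y_{n-2}},\Lambda^{-1}\partial_{z_1},\Lambda^{-1}\partial_{z_2}$. They are orthonormal for $\bar F$ at $(y_0,z)$. Since $|z|^{d-1}\leq\Lambda$ and $t\leq\Lambda$, differentiation at this point gives
\begin{equation}\label{est}
X_iF_t-X_i\bar F=O(|z|\Lambda),\quad X_iX_jF_t-X_iX_j\bar F=O(1),\quad X_iX_j\bar F=O\Big(\frac1{|z|\Lambda}\Big).
\end{equation}
Indeed, the derivatives taken only in $z$ agree for the two maps. For $F_t-\bar F$, the first $y$-derivatives are $O(|z|^d+t|z|)$, the second $y$-derivatives are $O(1)$, and the mixed derivatives are $O(|z|^{d-1}+t)$. The only nonzero second derivatives of $\bar F$ are those in $z$, and they are $O(|z|^{d-2})$.

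If $r_0$ is small, the first estimate in \eqref{est} provides an orthogonal map $I+O(|z|\Lambda)$ of $\R^{n+m}$ carrying the tangent space of $\bar F$ onto that of $F_t$. Use it to transport the frame $X_i\bar F$ and an orthonormal normal frame of $\bar F$. The transported tangent vectors are the images under $dF_t$ of vectors $\sum_j(\delta_{ij}+O(|z|\Lambda))X_j$. By \eqref{est}, the components of the two second fundamental forms in these frames differ by
$$
O(1)+O(|z|\Lambda)\,O\Big(\frac1{|z|\Lambda}\Big)=O(1).
$$
Lemma \ref{quad} now gives $\Delta=O(1)$ for $F_t$, as required.
\end{proof}

\end{document}
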